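\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\State}{\mathrm{State}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}

\title{Cutoff Rules in District-Based Elections: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A district-based election cannot always seat every local winner and also give each party its proportional share. Aybas, Celebi, and Dutt (2026) prove that the best compromises are cutoff rules, which move from first-past-the-post to proportional representation as proportionality gains weight. We give a shorter proof. In the linear model with $N$ districts, the value of an allocation is the sum of $N$ entries from a fixed list of $2N$ numbers, and the $N$ largest entries always form an allocation. A median of the list is therefore an optimal cutoff. A weighted form of the same accounting proves the characterization for nonlinear objectives under the original hypotheses.
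\end{abstract}

\section{Introduction}

A legislator elected from a district speaks for that district and also counts toward a party's strength in the state. First-past-the-post attends only to the first role. Proportional representation gives priority to the second, and may have to overturn local results. An intermediate rule must decide which results to overturn, and how many.

\citet{ACD}, henceforth ACD, answer this question for two parties. Their central result is that total misrepresentation is minimized by giving a party the districts where its vote share clears a cutoff. Their Theorems~1 and~2 establish this for a general objective. Their Theorem~3 gives the optimal family explicitly for a linear objective. The proofs use exchanges of districts to reduce the problem to a choice of seat total, and then follow the objective as seats are added one at a time.

We prove all three theorems from a different way of counting losses. Each seat that a party receives is charged its local cost. Each seat that it does not receive is charged the statewide gain forgone. There are $2N$ possible charges, and every allocation pays exactly $N$ of them.

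We first treat the general objective. Here the charges come in $N$ weighted pairs, and the cutoff rule pays the smaller charge in every pair (Theorem~\ref{thm:general}). The same bound, with a compactness argument, shows how the optimum moves with the statewide weight (Proposition~\ref{prop:weights}).

We then turn to the linear model, where the simplification is greatest. The $N$ cheapest charges are always those of some allocation, so that allocation is optimal (Theorem~\ref{thm:linear}). This argument chooses the districts and their number at once. It uses no exchanges, no reduction to seat totals, and no single-crossing property. It can be read without Section~\ref{sec:general}.

\section{The Model}

We use ACD's model. Parties $A$ and $B$ contest $N\ge3$ districts. Party $A$'s vote shares are $1\ge p_1>\cdots>p_N\ge0$, none equal to $1/2$, and $\rho:=\sum_d p_d$. The profile is arbitrary but fixed, and we omit it from the notation. An \emph{allocation} is the set $X$ of districts given to $A$. The sets $[S]:=\{1,\ldots,S\}$, including $[0]=\emptyset$, are the \emph{top allocations}.

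\topic{District-level representation.}
A district with share $p$ incurs the loss $\delta(1,p)$ if it goes to $A$ and $\delta(0,p)$ if it goes to $B$. The difference $\Delta(p):=\delta(1,p)-\delta(0,p)$ is weakly decreasing. The sum of the district losses is $\Dist(X)\ge0$. The \emph{local costs} $c_d:=\Delta(p_d)$ satisfy $c_1\le\cdots\le c_N$.

\topic{Statewide representation.}
A total of $S$ seats for $A$ incurs the loss $\State(S):=Q(|S-T(\rho)|)$. Here $T(\rho)\in[0,N]$ is a target, and $Q$ is convex and strictly increasing with $Q(0)=0$. Since $\State$ is convex, the \emph{statewide gains} $g_j:=\State(j-1)-\State(j)$ satisfy $g_1\ge\cdots\ge g_N$.

We count district loss up from zero seats and statewide loss down from $N$ seats:
\begin{equation}\label{eq:count}
\Dist(X)=\Dist(\emptyset)+\sum_{d\in X}c_d,
\qquad
\State(|X|)=\State(N)+\sum_{j>|X|}g_j .
\end{equation}
For every $X$, the two sums together have exactly $N$ terms.

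\topic{Total misrepresentation.}
At weight $w\in[0,1]$, an allocation is \emph{optimal} if it minimizes
\[
M(X):=F\bigl((1-w)\Dist(X),\;w\,\State(|X|)\bigr),
\]
where $F:\mathbb R_+^2\to\mathbb R$ has continuous, positive partial derivatives $F_1,F_2$. Put $\phi:=w/(1-w)$, with $\phi=\infty$ at $w=1$. The aggregator has a \emph{diminishing marginal rate of substitution} (MRS) if $F_2/F_1$ weakly falls with the first argument and weakly rises with the second.

\section{Optimal Rules}\label{sec:general}

The smallest seat totals that minimize the two losses separately are
\[
a:=\#\{d:c_d<0\}\qquad\text{and}\qquad b:=\#\{j:g_j>0\}.
\]
These are ACD's $S^{\Dist}$ and $S^{\State}$. As they do, we name the parties so that $a\le b$.\footnote{If $a>b$, exchanging the names gives $a'=\#\{d:c_d>0\}\le N-a$ and $b'=\#\{j:g_j<0\}\ge N-b-1$, since at most one $g_j$ vanishes. Hence $a'\le b'$.} Both losses weakly favor $A$ at ranks $d\le a$ and $B$ at ranks $d>b$. Call the remaining ranks, $a<d\le b$, \emph{contested}.

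\topic{The cutoff.}
Let $z_S:=\bigl((1-w)\Dist([S]),\,w\,\State(S)\bigr)$. For $d=1,\ldots,N$, let $\alpha_d$ and $\beta_d$ be the averages of $(1-w)F_1$ and $wF_2$ along the segment from $z_{d-1}$ to $z_d$. For contested $d$, define
\[
\theta_d:=g_d\,\beta_d/\alpha_d,
\qquad
\tau_d:=\inf\{u\in[0,1]:\Delta(u)\le\theta_d\},
\]
where $\theta_d=\infty$ at $w=1$ and $\inf\emptyset=\infty$. The ratio $\beta_d/\alpha_d$ is $\phi$ times ACD's average MRS, so $\tau_d$ is their cutoff $\tau(d-1,\mathbf p;w)$.

Under their convention, $p_d$ \emph{clears} $\tau_d$ if $p_d>\tau_d$, or if $p_d=\tau_d$ and $\Delta(p_d)\le\theta_d$. Since $\Delta$ is weakly decreasing,
\begin{equation}\label{eq:clear}
p_d\text{ clears }\tau_d
\iff c_d\le\theta_d
\iff \alpha_dc_d\le\beta_dg_d .
\end{equation}

\begin{theorem}[ACD, Theorems 1 and 2]\label{thm:general}
Fix $w\in[0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
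\item For contested $d$, $M([d])\le M([d-1])$ if and only if $p_d$ clears $\tau_d$.
\item Under diminishing MRS, $\tau_d$ is weakly increasing over the contested ranks.
\item Under diminishing MRS, the set
\[
X^*:=[a]\cup\{d\text{ contested}:p_d\text{ clears }\tau_d\}
\]
is a top allocation and is optimal among all allocations.
\end{enumerate}
\end{theorem}

Up to a constant, a top allocation pays $\alpha_dc_d$ at each rank it gives to $A$ and $\beta_dg_d$ at each rank it gives to $B$. By \eqref{eq:clear}, the cutoff picks the cheaper of the two.

\topic{Supporting weights.}
As the weight rises, the contested seats pass to $A$ in order.

\begin{proposition}\label{prop:weights}
Under diminishing MRS, there are weights
\[
0=w_a\le w_{a+1}\le\cdots\le w_b<w_{b+1}=1
\]
such that, for $a\le S\le b$, the allocation $[S]$ is optimal if and only if $w\in[w_S,w_{S+1}]$.
\end{proposition}

This contains ACD's Proposition~1, which says that these sets of weights are nonempty closed intervals with ordered endpoints.

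\section{The Linear Model}

Now take $\delta(1,p)=1-p$, $\delta(0,p)=p$, $\State(S)=|S-\rho|$, and $F(y_1,y_2)=y_1+y_2$. Let $k:=\lfloor\rho\rfloor$ and $\gamma:=2(\rho-k)-1$. Distinct shares imply $k<N$. Some party wins no more districts by majority than its statewide support, so we may follow ACD in assuming $a\le k$. Equivalently, $p_d<1/2$ for all $d>k$.

\topic{Cutoff rules.}
ACD's family is $R_w:=\{d:p_d\ge\min(t^{\mathrm D},t^{\mathrm U})\}$, where
\[
t^{\mathrm D}:=\max\Bigl\{p_k,\frac{1-\phi}{2}\Bigr\},
\qquad
t^{\mathrm U}:=\max\Bigl\{p_{k+1},\frac{1-\phi\gamma_+}{2}\Bigr\}.
\]
Here $\gamma_+:=\max(\gamma,0)$, $p_0:=1$, and $\infty\cdot0:=0$.

\topic{Optimal rule.}
The local costs are $c_d=1-2p_d$. For $w<1$, write the weighted statewide gains in the same form, $\phi g_j=1-2q_j$. This defines \emph{phantom shares} $q_1\le\cdots\le q_N$, namely
\[
q_j=\frac{1-\phi}{2}\quad(j\le k),
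\qquad
q_{k+1}=\frac{1-\phi\gamma}{2},
\qquad
q_j=\frac{1+\phi}{2}\quad(j>k+1).
\]
The real and phantom shares compete for the $N$ seats, and each seat won by a phantom goes to $B$.

\begin{theorem}\label{thm:linear}
In the linear model:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $w<1$, select the $N$ largest of $p_1,\ldots,p_N,q_1,\ldots,q_N$, breaking ties in any way, and give $A$ the districts whose shares are selected. The allocations obtained in this way are exactly the optimal ones.
\item \textup{(ACD, Theorem 3.)} $R_w$ is optimal for every $w\in[0,1]$. It grows weakly with $w$, from first-past-the-post at $w=0$ to proportional representation at $w=1$.
\end{enumerate}
\end{theorem}

Proportional representation here means the top allocation whose size is nearest to $\rho$, with halves rounded down. Breaking ties in favor of real shares shows that the $N$th largest of the $2N$ numbers, a median, is an optimal cutoff.

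\topic{Illustration.}
Let $\mathbf p=(0.95,0.48,0.46,0.44,0.42)$, so that $\rho=2.75$ and first-past-the-post gives $A$ one seat. At $\phi=0.1$ the phantoms are $(0.45,0.45,0.475,0.55,0.55)$. The five largest numbers are $0.95$, $0.55$, $0.55$, $0.48$, and $0.475$, so $A$ receives two districts. At $\phi=0.2$ the middle phantom falls to $0.45$, the share $0.46$ displaces it, and the outcome is proportional.

\section{Discussion and Related Literature}

\noindent\textbf{The original proofs.}
The model, the cutoffs, and the characterization are due to ACD, and theirs are the only earlier proofs we know. For the linear model, they combine an exchange lemma with a three-case formula for the increments of the objective, show that the increments are ordered, and match their signs to the cutoff. Here optimality follows from \eqref{eq:count} and the fact that the $N$ largest entries of a list have the largest sum. What remains is to recognize their formula.

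For the general model we keep, and reprove, three of their steps. Integration along a segment and the comparison of adjacent averages come from their Lemma~4, and are tied to the definition of the cutoff. Their Lemma~1 becomes the first inequality in \eqref{eq:bound}. The second inequality replaces their restriction of the range of seat totals, the monotonicity of the marginal rate of transformation, and the unimodality argument. Proposition~\ref{prop:weights} avoids constructing and differentiating an indifference curve. We do not revisit their results on gerrymandering, majorization, or measurement.

\topic{Seat allocation across parties and districts.}
\citet{Balinski}, \citet{GP}, and \citet{Antweiler} assign seats to districts when party totals are prescribed. In ACD's problem the totals are also chosen, and the phantoms make that choice part of the same ranking.

\topic{Selection and medians.}
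Solving a separable convex allocation problem by taking its cheapest increments is classical \citep{Gross,Fox,FJ}, and the same principle underlies highest-averages apportionment \citep{BY}. Our contribution is to observe that \eqref{eq:count} puts ACD's problem in this form. Medians of real and phantom values appear in \citet{Moulin} as strategy-proof voting rules, and in \citet{LO} as solutions of convex minimization problems.

\topic{Comparative statics.}
Implication \eqref{eq:cross} below is an instance of the link between the Spence--Mirrlees condition and single crossing \citep{MS,ES}. We prove it by an extremal argument in the spirit of \citet{GN}. No cited result is used as an input to our proofs.

\appendix
\section{Proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}.}]
\emph{Part (i).} Integrating the derivative of $F$ from $z_{d-1}$ to $z_d$ gives
\begin{equation}\label{eq:step}
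M([d])-M([d-1])=\alpha_dc_d-\beta_dg_d\qquad(d=1,\ldots,N).
\end{equation}
Now apply \eqref{eq:clear}.

\smallskip\noindent
\emph{Part (ii).} Let $d$ and $d+1$ be contested. Along the path $z_{d-1}\to z_d\to z_{d+1}$, the first coordinate weakly rises and the second weakly falls, so $F_2/F_1$ weakly falls. If $r$ is its value at $z_d$, then $F_2\ge rF_1$ on the first segment and $F_2\le rF_1$ on the second. Averaging gives
\[
\theta_d\ge\phi r g_d\ge\phi r g_{d+1}\ge\theta_{d+1},
\]
where all terms are infinite if $w=1$. Hence $\tau_d\le\tau_{d+1}$.

\smallskip\noindent
\emph{Part (iii).} Over the contested ranks $c_d$ weakly rises and $\theta_d$ weakly falls, so $X^*$ is a top allocation. We have $\alpha_dc_d\le\beta_dg_d$ on $X^*$ and $\alpha_dc_d\ge\beta_dg_d$ off $X^*$. Indeed, $c_d<0<g_d$ for $d\le a$, and $g_d\le0\le c_d$ for $d>b$, while \eqref{eq:clear} covers the rest.

Let $X$ have size $S$. A sum of $S$ local costs is at least the sum of the $S$ smallest, so $M(X)\ge M([S])$. Summing \eqref{eq:step}, with $C:=M(\emptyset)-\sum_d\beta_dg_d$, we obtain
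\begin{equation}\label{eq:bound}
\begin{aligned}
M(X)\ \ge\ M([S])&=C+\sum_{d\le S}\alpha_dc_d+\sum_{d>S}\beta_dg_d\\
&\ge C+\sum_{d=1}^N\min\{\alpha_dc_d,\beta_dg_d\}\ =\ M(X^*).
\end{aligned}
\end{equation}
Thus $X^*$ is optimal.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:weights}.}]
Fix a contested $d$. Let $u$ and $v$ be the pairs $(\Dist,\State)$ at $[d-1]$ and $[d]$, so $u_1\le v_1$ and $u_2>v_2$. Put $G^w(y):=F((1-w)y_1,wy_2)$. The difference in \eqref{eq:step} is $\Gamma_d(w):=G^w(v)-G^w(u)$. We claim that, for $0\le w<w'\le1$,
\begin{equation}\label{eq:cross}
\Gamma_d(w)\le0\quad\Longrightarrow\quad\Gamma_d(w')<0 .
\end{equation}
Under the premise, the compact set
\[
K:=\{y\in[u_1,v_1]\times[v_2,u_2]:G^w(y)\ge G^w(v)\}
\]
contains $u$ and $v$. It suffices to show that no $y\in K\setminus\{v\}$ minimizes $G^{w'}$ on $K$. Any such $y$ has $y_2>v_2$, because $G^w$ strictly increases in $y_1$. If $y_1=v_1$, then $G^{w'}(y)>G^{w'}(v)$. If $y_1<v_1$, consider the ratio
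\[
\frac{G^w_2(y)}{G^w_1(y)}=\frac{w}{1-w}\cdot\frac{F_2}{F_1}\bigl((1-w)y_1,wy_2\bigr)\in[0,\infty].
\]
By diminishing MRS, it strictly increases with the weight. Choose $\kappa$ strictly between its values at $w$ and $w'$. A small step from $y$ in the direction $(\kappa,-1)$ stays in the rectangle, raises $G^w$, and lowers $G^{w'}$. This proves \eqref{eq:cross}.

Since $\Gamma_d$ is continuous and $\Gamma_d(0)\ge0>\Gamma_d(1)$, it has a zero $w_d<1$. By \eqref{eq:cross}, it is positive before $w_d$ and negative after. Thus $d\in X^*$ exactly when $w\ge w_d$. As $X^*$ is always a top allocation, the $w_d$ are weakly increasing. Finally, for $a\le S\le b$, the second inequality in \eqref{eq:bound} is tight exactly when $\Gamma_d(w)\le0$ for contested $d\le S$ and $\Gamma_d(w)\ge0$ for contested $d>S$. This says that $w_S\le w\le w_{S+1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:linear}.}]
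\emph{Part (i).} Substitute $c_d=1-2p_d$ and $\phi g_j=1-2q_j$ into \eqref{eq:count}. Since there are $N$ terms,
\[
\frac{M(X)}{1-w}=\text{constant}-2V(X),
\qquad\text{where}\qquad
V(X):=\sum_{d\in X}p_d+\sum_{j>|X|}q_j .
\]
For every $X$, the value $V(X)$ is a sum of $N$ of the $2N$ numbers, so it is at most the sum $V^*$ of the $N$ largest. Any selection of the $N$ largest consists of the shares of some set $X$ and the $N-|X|$ largest phantoms, whose values are $q_{|X|+1},\ldots,q_N$. This $X$ has $V(X)=V^*$ and is therefore optimal. Conversely, an optimal $X$ has $V(X)=V^*$, so its $N$ terms are a selection of the $N$ largest.

\smallskip\noindent
\emph{Part (ii).} Let $w<1$ and break ties in favor of real shares. Since $d-1$ real shares exceed $p_d$, it is selected exactly when at most $N-d$ phantoms exceed it. Hence $\{d:p_d\ge q_d\}$ is optimal.

To see that this set is $R_w$, unpack the two maxima:\footnote{When $k=0$, both sides of the first equivalence are false, because $p_d\le\rho<1=p_0$.}
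\[
\begin{aligned}
p_d\ge t^{\mathrm D}&\iff d\le k\ \text{ and }\ p_d\ge q_d,\\
p_d\ge t^{\mathrm U}&\iff d\le k+1\ \text{ and }\ p_d\ge\min\{q_{k+1},1/2\}.
\end{aligned}
\]
For $d\le k$, the second test implies the first, since $q_d\le\min\{q_{k+1},1/2\}$. For $d>k$ we have $p_d<1/2$. So at $d=k+1$ the second test reads $p_d\ge q_d$, and for $d>k+1$ both tests fail and $p_d<1/2\le q_d$. Thus $R_w=\{d:p_d\ge q_d\}$.

At $w=1$, the formulas give $R_1=[k+1]$ if $\gamma>0$ and $R_1=[k]$ otherwise. This is proportional representation, which minimizes $M=\State$. At $w=0$ they give $t^{\mathrm D}\ge t^{\mathrm U}=1/2$, which is first-past-the-post. Both cutoffs weakly fall with $w$, so $R_w$ weakly grows.
\end{proof}

\end{document}
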